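\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\RR{\mathbb{R}}
\def\cT{\mathcal{T}}
\DeclareMathOperator{\sign}{sign}
\newcommand{\sprod}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Neighborly polytopes that cannot be inscribed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct, in every even dimension $d\geq4$, neighborly polytopes that have no realization with all their vertices on a sphere. This answers a question of Gonska and Padrol and refutes a conjecture of Firsching. In dimension four we give an example with $34$ vertices. For fixed $d$, there are at least $n^{\frac d2n(1-o(1))}$ labeled combinatorial types of non-inscribable neighborly $d$-polytopes with $n$ vertices. For some of them, no realization has more than $O(n^\alpha)$ cospherical vertices, where $\alpha<1$ depends only on $d$. As a consequence, there are regular triangulations in $\RR^3$ with a complete graph that cannot be realized as Delaunay triangulations.
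\end{abstract}
\maketitle

\section{Introduction}

Call a polytope \emph{inscribable} if some polytope with the same face lattice has its vertices on a sphere. Steiner asked in 1832 whether this can always be achieved~\cite{Steiner}, and almost a century later Steinitz showed that it cannot~\cite{Steinitz}. The best known counterexample is the \emph{triakis tetrahedron}, a tetrahedron with a flat pyramid erected over each of its triangles. It will play a central role below.

Inscribed polytopes are the stereographic lifts of Delaunay subdivisions~\cite{Brown}, and they are also the ideal polytopes of hyperbolic space. The second point of view led Hodgson, Rivin and Smith to a characterization in dimension three~\cite{HRS}. In higher dimensions only a few obstructions are known. Apart from non-inscribable faces, they concern large independent sets of vertices~\cite{GJ}, stacked polytopes~\cite{GZ}, and certain arrangements of non-simplicial faces~\cite{DLLSSZ}. We refer to~\cite{PZ} for a survey.

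None of these obstructions applies to even-dimensional \emph{neighborly} polytopes, the maximizers in the Upper Bound Theorem~\cite{McMullen}, which for $d\geq 4$ are simplicial and have a complete graph. In fact, all the evidence pointed the other way. Carath\'eodory's realization of the cyclic polytope is inscribed~\cite{Caratheodory}. Shemer~\cite{Shemer} and Padrol~\cite{Padrol} found superexponentially many other neighborly polytopes, and Gonska and Padrol proved that all of them are inscribable~\cite{GP}. This led them to ask whether every (even-dimensional) neighborly polytope is inscribable, a question taken up in~\cite[Section~3]{PZ}. Building on the enumeration in~\cite{MP}, Firsching inscribed all neighborly $4$-polytopes and $6$-polytopes with at most $11$ vertices, and he conjectured that even all $2$-neighborly simplicial polytopes are inscribable~\cite[Conjecture~1]{Firsching}.

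The main result of this paper is that the answer is negative in every dimension $d\geq4$. We construct a non-inscribable neighborly $4$-polytope with $34$ vertices (Theorem~\ref{thm:four}), and non-inscribable neighborly polytopes of every even dimension $d\geq 4$ (Theorem~\ref{thm:even}). Odd dimensions follow by taking pyramids. The higher even dimensions need their own argument, because the double lifting of~\cite{GP}, which is the standard way to raise the dimension of a neighborly polytope, always has an inscribable output.

The idea is to hide triakis tetrahedra in a neighborly polytope. They cannot occur as faces, but they can occur as projections of groups of eight vertices (Proposition~\ref{prop:triakis}). Steinitz's obstruction then becomes an inequality that every inscribed realization of the group must satisfy (Lemma~\ref{lem:steinitz}). We place many such groups along the moment curve, attached in different directions, so that their inequalities are incompatible. The tool for this is a substitution operation that preserves neighborliness, in the spirit of the sewing constructions of~\cite{Shemer,Padrol}.

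The same operation gives two stronger statements. First, there are at least $n^{\frac d2n(1-o(1))}$ labeled types of non-inscribable neighborly $d$-polytopes with $n$ vertices (Theorem~\ref{thm:many}), which is the order of the bound for inscribable ones in~\cite{GP}. Second, one can ask, as Gr\"unbaum and Jucovi\v{c} did for general polytopes~\cite{GJ}, how many of the vertices can be put on a sphere. For neighborly polytopes this need not even be a positive fraction (Theorem~\ref{thm:few}).

\section{Preliminaries}

Until Section~\ref{sec:final}, the dimension $d\geq4$ is even. We identify a point $x\in\RR^d$ with the vector $(1,x)$ of $V=\RR^{d+1}$. Configurations are finite and labeled. The \emph{chirotope} of a point configuration assigns to each $(d+1)$-tuple $S$ of its points the sign of $\det S$.

A $d$-polytope is \emph{neighborly} if any $\lfloor d/2\rfloor$ of its vertices form a face. For even $d$, a configuration of at least $d+2$ points in general position is the vertex set of a neighborly polytope if and only if the linear dependence among any $d+2$ of its points has equally many positive and negative coefficients (see~\cite{Sturmfels} or \cite[Section~9.4]{OM}). These polytopes are rigid, in the following sense.

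\begin{theorem}[Shemer~\cite{Shemer}, Sturmfels~\cite{Sturmfels}]\label{thm:rigid}
The vertex sets of two combinatorially equivalent neighborly polytopes of even dimension have the same chirotope, up to a global sign.
\end{theorem}

We equip $V$ with the Lorentzian form $\sprod uv=u_0v_0-u_1v_1-\dots-u_dv_d$. Points $p,q$ of the unit sphere satisfy $\sprod pq=\frac12\|p-q\|^2$. Points inside the sphere are \emph{timelike}, which means that $\sprod pp>0$. We extend the form to exterior powers by
\[
\sprod{u_1\wedge\dots\wedge u_t}{v_1\wedge\dots\wedge v_t}=(-1)^{t-1}\det\big(\sprod{u_i}{v_j}\big).
\]
Let $W$ be a tuple of independent vectors whose span contains a timelike vector, and let $\omega$ be their wedge. Then $\sprod\omega\omega>0$. The quotient $V/W$ of $V$ by the span of $W$ is identified with $W^\perp$, and it is a Euclidean space with the scalar product $u\cdot v=-\sprod uv$. For multivectors $\alpha,\beta$ of $V/W$ of the same degree we have
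\begin{equation}\label{eq:angle}
\sprod{\omega\wedge\alpha}{\omega\wedge\beta}=\sprod\omega\omega\;\alpha\cdot\beta .
\end{equation}
Therefore two nonzero multivectors with a common factor $\omega$ of this kind have a well-defined \emph{angle}. It can be measured in $V/W$, and it does not depend on which common factor is used. In particular, the triangle inequality holds for the angles among multivectors that are all divisible by one timelike vector.

\section{Clusters and substitutions}

\subsection{Clusters}
Our building blocks are configurations whose coordinate projections are neighborly in a coherent way. Let $m\geq0$ be even, and let $x_0,\dots,x_{m+1}$ be the coordinates of $\RR^{m+2}$. The \emph{bracket} $[S]$ of a tuple $S$ of $s\leq m+2$ vectors is the determinant formed by their first $s$ coordinates, with $[\emptyset]=1$. Suppose that $[S]\neq0$. For $v\in S$ put
\[
\lambda_v=\frac{[S\setminus v]}{[S\setminus v,\,v]}\qquad\text{and}\qquad\sigma_S(v)=\sign\lambda_v .
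\]
These numbers do not depend on the order of $S$, and by Laplace expansion
\begin{equation}\label{eq:lambda}
\sum_{v\in S}\lambda_vx_i(v)=0\quad\text{for }i<s-1,\qquad \sum_{v\in S}\lambda_vx_{s-1}(v)=1 .
\end{equation}

\begin{definition}
An \emph{$m$-cluster} is a vector configuration in $\RR^{m+2}$ in which every subset $S$ of at most $m+2$ vectors has a nonzero bracket and satisfies
\[
\sum_{v\in S}\sigma_S(v)=\begin{cases}0&\text{if $|S|$ is even,}\\ 1&\text{if $|S|$ is odd.}\end{cases}
\]
A \emph{cluster} is a $d$-cluster.
\end{definition}

For example, finite subsets of the moment curve $(1,\tau,\dots,\tau^{d+1})$ are clusters, and so are subsets of clusters. The coordinate $x_0$ is positive on any cluster $C$. Dropping $x_{d+1}$ and dividing by $x_0$ thus gives points of $\RR^d$ in general position. If $|C|\geq d+2$, then by~\eqref{eq:lambda} they are the vertices of a neighborly polytope $P(C)$.

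A \emph{realization} of $C$ is a point configuration in $\RR^d$, labeled by $C$, such that $\sign\det S=\sign[S]$ for every $(d+1)$-tuple $S$. We use the same letter for a vector of $C$ and for the point that it labels. Brackets always refer to the cluster, while $\det$ and $\sprod\cdot\cdot$ refer to the realization. By Theorem~\ref{thm:rigid}, the vertex set of any polytope combinatorially equivalent to $P(C)$ is, possibly after a reflection, a realization of $C$.

The next lemma is a version of the lexicographic liftings of~\cite{Padrol,GP}.

\begin{lemma}\label{lem:lift}
Let $C$ be an $m$-cluster with a linear order. Keeping $x_0,\dots,x_m$, one can choose new coordinates $x_{m+1},x_{m+2},x_{m+3}$ for its vectors so that
\[
\sign[v_1,\dots,v_s]=\sign[v_1,\dots,v_{s-1}]
\]
whenever $v_1<\dots<v_s$ and $m+2\leq s\leq m+4$. The result is an $(m+2)$-cluster.
\end{lemma}
\begin{proof}
Choose the three coordinates one after the other, each of them positive and growing fast enough along the order. Nothing changes for subsets of size at most $m+1$. If $|S|=m+2$, then $\lambda$ is still the dependence among the coordinates $x_0,\dots,x_m$, so $\sigma_S$ changes at most by a global sign.

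Let now $S=(v_1<\dots<v_s)$ with $s\geq m+3$, and let $S'=S\setminus v_s$. Then $\sigma_S(v_s)=1$, and for $j<s$
\[
\sigma_S(v_j)=(-1)^{s-j}\sign([S][S\setminus v_j])=(-1)^{s-j}\sign([S'][S'\setminus v_j])=-\sigma_{S'}(v_j).
\]
Hence $\sum\sigma_S=1-\sum\sigma_{S'}$, as required.
\end{proof}

\subsection{Substitutions}
A \emph{flag} is a sequence $e_0,\dots,e_{d+1}$ of vectors of $\RR^{d+2}$. Consider $\ell$ flags $(e^a_i)_i$, for $1\leq a\leq\ell$. Given a vector $s=(s_1,\dots,s_\ell)$ of nonnegative integers with sum $|s|\leq d+2$, let $E(s)$ be the tuple that consists of the first $s_1$ vectors of the first flag, followed by the first $s_2$ vectors of the second, and so on. The flags are \emph{generic} if $[E(s)]\neq0$ for all such $s$. In this case we define, for $s_a>0$,
\[
\theta_a(s)=(-1)^{s_{a+1}+\dots+s_\ell}\sign\big([E(s)]\,[E(s-1_a)]\big),
\]
where $1_a$ is the $a$-th unit vector.

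\begin{definition}\label{def:skeleton}
A \emph{skeleton} is a family of generic flags such that, for every $s$, the sum
\[
\Theta(s)=\sum_{a\,:\,s_a\text{ odd}}\theta_a(s)
\]
is $0$ if $|s|$ is even and $1$ if $|s|$ is odd.
\end{definition}

To \emph{substitute} clusters $C_1,\dots,C_\ell$ into generic flags, we take a small $\eps>0$ and replace each $v\in C_a$ by
\[
v^\eps=\sum_{i=0}^{d+1}\eps^ix_i(v)\,e^a_i .
\]
Let $S_a$ be a tuple of $s_a$ vectors of $C_a$. The term of lowest order in the wedge of $S_a^\eps$ is $\eps^{\binom{s_a}2}[S_a]\,e^a_0\wedge\dots\wedge e^a_{s_a-1}$. Therefore
\begin{equation}\label{eq:sub}
[S_1^\eps,\dots,S_\ell^\eps]=\eps^{\sum_a\binom{s_a}2}\big([E(s)]\,[S_1]\cdots[S_\ell]+O(\eps)\big).
\end{equation}
We always take $\eps$ so small that every bracket has the sign of its leading term, and we drop the superscript from the notation.

\begin{lemma}\label{lem:sub}
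Substituting clusters into a skeleton gives a cluster. Conversely, if some substitution of clusters with at least $d+2$ vectors each into generic flags gives a cluster, then the flags form a skeleton.
\end{lemma}
\begin{proof}
Let $S=(S_1,\dots,S_\ell)$. By~\eqref{eq:sub}, $\sigma_S(v)=\theta_a(s)\,\sigma_{S_a}(v)$ for $v\in S_a$. Summing over $v$ gives $\sum\sigma_S=\Theta(s)$.
\end{proof}

Our first skeletons live on the moment curve. Identify $\RR^{d+2}$ with the space of linear functionals on polynomials in $\tau$ of degree at most $d+1$, where $x_i$ is the value at $\tau^i$. For $t,g\in\RR$, possibly equal, consider the sequence of \emph{nodes} $t,t,g,g,g,\dots$. Let $\Phi(t,g)$ be the flag whose vector $e_i$ is the divided difference at the first $i+1$ nodes. This flag is tangent to the moment curve at $t$, and modulo the tangent line it osculates the curve at $g$.

\begin{lemma}\label{lem:moment}
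If the sets $\{t_a,g_a\}$ are pairwise disjoint, then the flags $\Phi(t_a,g_a)$ form a skeleton. Writing $\nu^a_1,\nu^a_2,\dots$ for the nodes of the $a$-th flag,
\begin{equation}\label{eq:vandermonde}
[E(s)]=\prod_{a<b}\ \prod_{i\leq s_a,\ j\leq s_b}(\nu^b_j-\nu^a_i).
\end{equation}
\end{lemma}
\begin{proof}
For pairwise distinct nodes, passing from evaluations to divided differences divides the Vandermonde determinant by the differences of nodes within each flag. This proves~\eqref{eq:vandermonde}, which extends to repeated nodes by continuity.

It follows that $\theta_a(s)$ is the sign of $\prod_{b\neq a}\prod_{j\leq s_b}(\nu^a_{s_a}-\nu^b_j)$. The nodes $\nu^b_1,\dots,\nu^b_{s_b}$ come in equal pairs, except for the last one when $s_b$ is odd. So if we list the indices $a$ with odd $s_a$ by decreasing value of $\nu^a_{s_a}$, their signs $\theta_a(s)$ are $1,-1,1,\dots$. The number of these indices has the parity of $|s|$.
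\end{proof}

\section{Triakis clusters}

In this section the indices $1,2,3,4$ are read modulo $4$.

\begin{definition}\label{def:triakis}
A \emph{triakis cluster} is a cluster of eight vectors $p_1,\dots,p_4$, $p'_1,\dots,p'_4$ whose coordinates $x_0,\dots,x_4$ satisfy
\[
p'_i=\mu_ip_i-b_ip_{i+1}+a_ip_{i+2}-c_ip_{i+3}+\kappa_i\,(0,0,0,0,1)
\]
with $\mu_i\in\RR$, $\kappa_i>0$ and
\begin{equation}\label{eq:triakis}
a_i,b_i,c_i>0,\qquad c_ib_{i+1}>a_ia_{i+1}.
\end{equation}
We call $p_1,\dots,p_4$ the \emph{apices}, and write $A=(p_1,\dots,p_4)$.
\end{definition}

These conditions only depend on signs of brackets. Indeed, $\kappa_i=[A,p'_i]/[A]$. By Cramer's rule, each of $a_i,b_i,c_i$ has the form $\pm[p_i,p'_i,p_j,p_k]/[A]$, with a sign that depends only on the indices. Finally,
\[
a_ia_{i+1}-c_ib_{i+1}=[p_i,p_{i+1},p'_i,p'_{i+1}]\,/\,[p_i,p_{i+1},p_{i+2},p_{i+3}].
\]
Note that each of these brackets contains at least two apices, and that none contains $p'_i$ without $p_i$.

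\subsection{Steinitz's obstruction}
When the $\mu_i$ are large, the first four coordinates of a triakis cluster describe a triakis tetrahedron, whose vertices of degree three are the apices. The following lemma is a form of Steinitz's theorem on this polytope. We derive it from Ptolemy's inequality.

\begin{lemma}\label{lem:steinitz}
Consider a realization of a triakis cluster on the unit sphere. Let $\Pi$ be a linear projection of $V$ onto the span of $A$, and let $\det_A$ be the determinant on this span with respect to the basis $A$. Assume that
\[
\sign\det\nolimits_A(\Pi S)=\sign([S]/[A])
\]
for every $4$-tuple $S$ with at least two apices. Then $\sprod{p_i}{p'_i-\Pi p'_i}>0$ for some~$i$.
\end{lemma}
\begin{proof}
Write $\Pi p'_i=\mu_ip_i-b_ip_{i+1}+a_ip_{i+2}-c_ip_{i+3}$. By the hypothesis and the formulas above, these new coefficients also satisfy~\eqref{eq:triakis}. Put $G_{ij}=\sprod{p_i}{p_j}$ and
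\[
\beta_i=\frac{b_iG_{i,i+1}}{a_iG_{i,i+2}},\qquad \gamma_i=\frac{c_iG_{i,i+3}}{a_iG_{i,i+2}} .
\]
By~\eqref{eq:triakis}, $\gamma_i\beta_{i+1}>G_{i,i+3}G_{i+1,i+2}/(G_{13}G_{24})$. Hence
\[
\sum_{i=1}^4(\beta_i+\gamma_i)\ \geq\ 2\sum_{i=1}^4\sqrt{\gamma_i\beta_{i+1}}\ >\ 4\,\frac{\sqrt{G_{12}G_{34}}+\sqrt{G_{14}G_{23}}}{\sqrt{G_{13}G_{24}}}\ \geq\ 4,
\]
where the last step is Ptolemy's inequality. So $\beta_i+\gamma_i>1$ for some $i$. As $G_{ii}=0$, this says that $\sprod{p_i}{\Pi p'_i}<0$. On the other hand, $\sprod{p_i}{p'_i}>0$.
\end{proof}

\subsection{Existence}
We now show that the inequalities of Definition~\ref{def:triakis} are compatible with neighborliness.

\begin{proposition}\label{prop:triakis}
There is a skeleton with four flags with the following property. If $X(C_1,\dots,C_4)$ is obtained by substituting clusters $C_1,\dots,C_4$ into it, then every subset of $X(C_1,\dots,C_4)$ with exactly two vectors from each $C_i$ is a triakis cluster. In particular, triakis clusters exist for every even $d\geq4$.
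\end{proposition}
\begin{proof}
\emph{The flags for $d=4$.} Let $p_1,\dots,p_4,p_\infty$ be a basis of $\RR^5$, and define
\begin{align*}
u_i&=p_\infty-5p_{i+1}+2p_{i+2}-p_{i+3}, & w_i&=3p_{i+1}+3p_{i+2}-p_{i+3},\\
u_\infty&=p_1-p_2+p_3-p_4, & w_\infty&=5p_1+5p_2-p_3 .
\end{align*}
The linear form $x_0$ with values $1,1,10,10,0$ on the basis vanishes on $w_\infty$, $u_\infty$ and $p_\infty$. Complete it to a coordinate system $x_0,\dots,x_4$ in which these three vectors, in this order, are the last three unit vectors. For $1\leq i\leq4$, define linear forms $H_{ij}=H_{ji}$ by the first five columns of values in the following table. The last two columns are computed from them.
\[
\begin{array}{l|ccccc|cl}
 & p_i&p_{i+1}&p_{i+2}&p_{i+3}&p_\infty& w_i& w_j\\ \hline
j=i+1 &0&0&3&7&1& 2&30\\
j=i+2 &0&1&0&1&6& 2&2\\
j=\infty&0&1&4&3&0& 12&1,14,35,22\ \text{ for } i=1,2,3,4\\
j=i &0&1&1&6&9& 0&0
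\end{array}
\]
Each $H_{ij}$ vanishes on $u_i$ and $u_j$. For $1\leq i\leq 4$, let $(e^i_0,e^i_1,e^i_2)=(p_i,u_i,w_i)$, complete these vectors by $e^i_3$ to a basis of $\ker H_{ii}$, put $e^i_4=p_\infty$, and choose $e^i_5$ arbitrarily. Then:
\begin{enumerate}
\item[(a)] $x_0$ is positive on $p_1,\dots,p_4$;
\item[(b)] for $i\neq j$ in $\{1,2,3,4,\infty\}$, the vectors $p_i,u_i,p_j,u_j$ are a basis of $\ker H_{ij}$, and $H_{ij}$ is positive on $w_i$, on $w_j$ and on the other three $p_k$;
\item[(c)] $e^i_0,\dots,e^i_3$ are a basis of $\ker H_{ii}$, and $H_{ii}$ is positive on $e^i_4$ and on the other four $p_k$;
\item[(d)] the inequalities of Definition~\ref{def:triakis} hold with $u_i$ in the role of $p'_i$, because $1\cdot5>2\cdot2$.
\end{enumerate}
These properties survive a small perturbation of the vectors $e^i_k$, if $w_\infty,u_\infty,p_\infty$ are kept fixed and the forms $H_{ij}$ are perturbed accordingly. After such a perturbation, and after appending a generic coordinate $x_5$, we have four generic flags in $\RR^6$.

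\smallskip
\emph{These flags form a skeleton.} Substitute six points of the moment curve into each flag. We get a configuration $C$ on the four curves $\gamma_i(\tau)=\sum_k\tau^ke^i_k$, with parameters of size $O(\eps)$. By Lemma~\ref{lem:sub}, it suffices to prove that $C$ is a cluster. We claim that for every $F\subset C$ of size $k\leq2$ there is a linear form $h_F$ in $x_0,\dots,x_{2k}$, with a positive coefficient of $x_{2k}$, that vanishes on $F$ and is positive on $C\setminus F$.

For $k=0$, take $x_0$. For $F=\{\gamma_i(\tau_1)\}$, there is a form close to $H_{i\infty}$ that vanishes on $\gamma_i(\tau_1)$, $\gamma'_i(\tau_1)$, $u_\infty$ and $p_\infty$. By~(b), it is strictly convex along $\gamma_i$ near $0$, and it is positive on the other three curves near $0$ and on $w_\infty$. For $F=\{\gamma_i(\tau_1),\gamma_j(\tau_2)\}$ with $i\neq j$, use in the same way a form close to $H_{ij}$ with double zeros at both points. It is positive on $p_\infty$. Finally, let $F=\{\gamma_i(\tau_1),\gamma_i(\tau_2)\}$. The successive divided differences of $\gamma_i$ at $\tau_1,\tau_1,\tau_2,\tau_2$ are close to $e^i_0,\dots,e^i_3$, so a form close to $H_{ii}$ vanishes on them. By~(c), its fourth derivative along $\gamma_i$ is positive near $0$, so there it equals $(\tau-\tau_1)^2(\tau-\tau_2)^2$ times a positive function. It is also positive on the other three curves near $0$ and on $p_\infty$. This proves the claim.

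Let $S\subset C$ have $s\leq6$ elements, let $F$ be the set of those on which $\sigma_S$ takes a given sign, and let $k=|F|$. If $2k\leq s-2$, then $\sum_v\lambda_vh_F(v)$ vanishes by~\eqref{eq:lambda}, although its terms outside $F$ are nonzero and of one sign. So each sign occurs at least $\lfloor s/2\rfloor$ times. If $s=2k+1$ and the sign on $F$ is positive, then the same sum is positive by~\eqref{eq:lambda}, although none of its terms is. So for odd $s$ the positive sign is the more frequent one, and $C$ is a cluster.

\smallskip
\emph{Higher dimensions.} For $d>4$, prolong the flags by arbitrary vectors and keep the coordinates $x_0,\dots,x_4$. Given $s\neq0$, let $b$ be the last index with $s_b>0$, and let $s'=s-1_b$. Order the vectors flag by flag. As in Lemma~\ref{lem:lift}, we can choose $x_5,\dots,x_{d+1}$ so that $\sign[E(s)]=\sign[E(s')]$ whenever $|s|\geq6$. For $|s|=6$ this multiplies all the $\theta_a(s)$ by a common sign, so that still $\Theta(s)=0$. For $|s|\geq7$ we get $\theta_a(s)=-\theta_a(s')$ for $a<b$. Moreover $\theta_b(s)=1$, and also $\theta_b(s')=1$ if $s_b\geq2$. For either parity of $s_b$ this gives $\Theta(s)=1-\Theta(s')$. Hence we have a skeleton.

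\smallskip
To conclude, take two vectors $v_i,v'_i$ from each $C_i$, ordered so that $[v_i,v'_i]>0$ in $C_i$. By~\eqref{eq:sub}, a bracket of the substituted vectors in which no $v'_i$ occurs without $v_i$ keeps its sign when each $v_i,v'_i$ is replaced by $e^i_0,e^i_1$. So by~(d) they form a triakis cluster.
\end{proof}

\begin{remark}
The choice of the triakis tetrahedron was suggested by a theorem of Danciger, Maloni and Schlenker~\cite{DMS}, according to which a $3$-polytope inscribed in a cylinder is also inscribable in the sphere. It implies that an octagonal shadow of a triakis tetrahedron is never inscribed in a conic. We do not use this result.
\end{remark}

\section{The construction}

\subsection{Dimension four}
We attach four triakis clusters to the moment curve, pointing alternately to the right and to the left.

\begin{construction}\label{cons:four}
Let $d=4$, and consider the skeleton formed by the flags
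\[
\Phi(-1,-1),\quad\Phi(0,0),\quad\Phi(3,7),\quad\Phi(4,1),\quad\Phi(5,8),\quad\Phi(6,2).
\]
Substitute single vectors $z'$ and $z$ with $x_0=1$ into the first two flags, and triakis clusters $B_1,B_2,B_3,B_4$ into the other four. The result is a cluster $C$ with $34$ vectors.
\end{construction}

\begin{theorem}\label{thm:four}
The cluster $C$ of Construction~\ref{cons:four} has no realization on a sphere. Hence $P(C)$ is a neighborly $4$-polytope with $34$ vertices that is not inscribable.
\end{theorem}
\begin{proof}
Suppose that $C$ is realized on the unit sphere. For a set $S$ of four points of $B_1\cup\dots\cup B_4$, put
\[
\rho(S)=\det(S,z)/\det(S,z').
\]
Let the \emph{nodes of $S$} be the first $|S\cap B_j|$ nodes of the flag of $B_j$, for all $j$. By~\eqref{eq:sub} and~\eqref{eq:vandermonde},
\begin{equation}\label{eq:limit}
\lim_{\eps\to0}\frac{[S,z]}{[S,z']}=\prod_{\nu\text{ node of }S}\frac{\nu}{\nu+1}.
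\end{equation}
In particular, $\rho(S)>0$. For a triple $F$, the Grassmann--Pl\"ucker relation gives
\[
\rho(F,v)-\rho(F,u)=\frac{\det(F,u,v)\,\det(F,z',z)}{\det(F,u,z')\,\det(F,v,z')},
\]
and the same identity holds for brackets. So the chirotope determines whether $\rho$ increases when one point of $S$ is exchanged. By~\eqref{eq:limit}, it does increase if the exchange replaces a node by a larger one.

Let $S\subset B_j$ with $j$ even, and $S'\subset B_{j'}$ with $j'$ odd. The flags $\Phi(t,g)$ and $\Phi(t',g')$ of these two clusters satisfy $g<t'$ and $t<g'$. If we pass from $S$ to $S'$ by four exchanges, the nodes are successively
\[
(t,t,g,g),\quad(t,t,g,t'),\quad(t,t,t',t'),\quad(t,t',t',g'),\quad(t',t',g',g').
\]
Each step replaces a node by a larger one, so $\rho(S)<\rho(S')$. Consequently, there is a number $\rho_0>0$ with $\rho<\rho_0$ on all $4$-subsets of $B_2$ and of $B_4$, and $\rho>\rho_0$ on all $4$-subsets of $B_1$ and of $B_3$.

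Put $y=z-\rho_0z'$ and $y_j=(-1)^{j+1}y$. For a $4$-tuple $S$ of $B_j$ we have $\det(S,y)=(\rho(S)-\rho_0)\det(S,z')$, and therefore
\[
\sign\det(S,y_j)=\sign\det(S,z')=\sign[S],
\]
where the last equality comes from~\eqref{eq:sub} and~\eqref{eq:vandermonde}. Let $A$ be the apices of $B_j$, and let $\Pi$ be the projection onto their span along $y_j$. Then $\det_A(\Pi S)=\det(S,y_j)/\det(A,y_j)$, so Lemma~\ref{lem:steinitz} applies. Furthermore,
\[
p'_i-\Pi p'_i=\frac{\det(A,p'_i)}{\det(A,y_j)}\,y_j,
\]
and this coefficient has the sign of $[A,p'_i]/[A]$, which is positive. Hence $B_j$ contains a point $v_j$ with $\sprod{v_j}{y_j}>0$.

We also have $\sprod{z'}y=\sprod{z'}z>0$ and $\sprod zy=-\rho_0\sprod z{z'}<0$. Thus the linear form $\sprod\cdot y$ takes the signs $+,-,+,-,+,-$ on the points
\[
z',\ z,\ v_1,\ v_2,\ v_3,\ v_4 .
\]
By~\eqref{eq:sub} and~\eqref{eq:vandermonde}, these six points have the chirotope of the points $-1,0,3,4,5,6$ of the moment curve. So their linear dependence has alternating signs too. Applying $\sprod\cdot y$ to it, we find six nonzero numbers of the same sign whose sum is zero, a contradiction.
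\end{proof}

\subsection{Straight sequences}
In higher dimensions we apply Lemma~\ref{lem:steinitz} to an orthogonal projection. It then says that an inscribed triakis cluster contains a large angle. To contradict this we need two lemmas showing that convex curves are almost straight in most places. They are related to the decomposition and Ramsey-type results for point sequences in~\cite{BMP}.

Let $Y$ be a sequence of at least $r$ vectors in a Euclidean space of dimension $r$. A \emph{$t$-wedge} of $Y$ is the wedge of a subsequence of length $t$. We call $Y$ \emph{alternating} if its $r$-wedges are nonzero and have the same orientation. We call it \emph{$\delta$-straight} if moreover, for each $t\leq r$, any two $t$-wedges form an angle smaller than $\delta$.

\begin{lemma}\label{lem:insert}
For every $r$ and $\eta>0$ there is $\delta>0$ with the following property. Let $Y=(y_1,\dots,y_{2r})$ be $\delta$-straight in dimension $r$, and let $Y'$ be an alternating sequence obtained by inserting vectors between $y_r$ and $y_{r+1}$. Then $Y'$ is $\eta$-straight.
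\end{lemma}
\begin{proof}
Given a basis $f_1,\dots,f_r$, write $F_t=f_1\wedge\dots\wedge f_t$. For a subsequence $T$ of length $t\leq r$, let $D(T)$ be the scalar product of $F_t$ with the wedge of $T$. We first show that if $D$ is positive on the subsequences of $Y$, then it is positive on those of $Y'$.

We may insert the new vectors one at a time. So let $w$ be a new vector, with at least $r$ old vectors on each side, and use downward induction on $t$. The case $t=r$ holds because the sequence is alternating. Let $t<r$, and let $T$ consist of $t-1$ old vectors. Choose old vectors $u,v\notin T$, with $u$ before $w$ and $v$ after $w$. The three-term relation for flag minors, which is standard in total positivity (see~\cite{BFZ}), reads
\[
D(Tw)\,D(Tuv)=D(Tu)\,D(Twv)+D(Tv)\,D(Tuw),
\]
where each set is listed in the order of the sequence. All the factors other than $D(Tw)$ are already known to be positive, and hence so is $D(Tw)$.

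Now let $\delta<\pi/2$, and let $f_1,\dots,f_r$ be the Gram--Schmidt orthonormalization of $y_1,\dots,y_r$. Every $t$-wedge of $Y$ forms an angle smaller than $\delta$ with $F_t$. For a pair $a<b$, replacing $f_a$ by $f_a\pm(\cot\delta)f_b$ turns each $F_t$ by an angle of at most $\pi/2-\delta$. So the previous paragraph applies to the orthonormal basis and to each of these modifications. It follows that every $t$-wedge of $Y'$ is a positive multiple of
\[
\bigwedge_{a\leq t}\Big(f_a+\sum_{b>t}m_{ab}f_b\Big)\qquad\text{with }|m_{ab}|<\tan\delta .
\]
If $\delta$ is small enough in terms of $r$ and $\eta$, its angle with $F_t$ is smaller than $\eta/2$.
\end{proof}

\begin{lemma}\label{lem:block}
For every $r$, $m\geq r$ and $\eta>0$ there is an $M$ such that every alternating sequence of $M$ vectors in dimension $r$ contains $m$ consecutive vectors that form an $\eta$-straight sequence.
\end{lemma}
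\begin{proof}
Take $\delta$ from Lemma~\ref{lem:insert}. For each $t\leq r$, partition the unit sphere of the $t$-th exterior power into finitely many sets of angular diameter smaller than $\delta$, and color the subsequences of length $t$ by the direction of their wedge. Apply Ramsey's theorem to the sequence formed by every $(m+1)$-th vector. For large $M$ it yields a $\delta$-straight subsequence of length $2r$. There are at least $m$ consecutive vectors between its two middle terms, and they are $\eta$-straight by Lemma~\ref{lem:insert}.
\end{proof}

\subsection{Every even dimension}
We now place many single points on the moment curve, and many more triakis clusters that point periodically to the gaps between them.

\begin{construction}\label{cons:even}
Let $d\geq4$ be even, and let $M\geq2$ and $N\geq1$.
\begin{enumerate}
\item For $1\leq j\leq N$, let $c_j\in\{1,\dots,M-1\}$ be congruent to $j$ modulo $M-1$. Choose distinct real numbers $g_j$ with $c_j<g_j<c_j+1$.
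\item Form the skeleton with the flags $\Phi(i,i)$ for $1\leq i\leq M$, followed by the flags $\Phi(M+j,g_j)$ for $1\leq j\leq N$.
\item Substitute one-element clusters $z_1,\dots,z_M$ into the first $M$ flags, and arbitrary triakis clusters $B_1,\dots,B_N$ into the others.
\end{enumerate}
\end{construction}

\begin{theorem}\label{thm:even}
For every even $d\geq4$ there are $M$ and $N$ such that no cluster given by Construction~\ref{cons:even} has a realization on a sphere. In particular, there is a neighborly $d$-polytope that is not inscribable.
\end{theorem}
\begin{proof}
Let $r=d-1$. Choose $\delta>0$ such that Lemma~\ref{lem:insert}, for $\eta=\pi/6$, holds with $5\delta$ in place of $\delta$. Choose $M$ such that every alternating sequence of $M$ vectors in dimension $r$ has $2r$ consecutive vectors that are $\delta$-straight. The number $N$ will be chosen in Step~2, in terms of $d$, $\delta$ and $M$. Suppose that there is a realization on the unit sphere, and write $Z=(z_1,\dots,z_M)$.

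\smallskip
\emph{Step 1: every $B_j$ contains a large angle.} For a $4$-subset $S$ of $B_j$, let $\omega_S$ be the wedge of its points, in an order with $[S]>0$. Let $A_j$ be the apices of $B_j$, and let $\Pi$ be the orthogonal projection onto their span for the Lorentzian form. Then $\sprod{p_i}{p'_i-\Pi p'_i}=0$ for all $i$, so the hypothesis of Lemma~\ref{lem:steinitz} must fail. With the orders just chosen,
\[
\sprod{\omega_{A_j}}{\omega_S}=\sprod{\omega_{A_j}}{\omega_{A_j}}\det\nolimits_{A_j}(\Pi S).
\]
So there is a $4$-subset $S_j\subset B_j$ with at least two apices such that $\sprod{\omega_{A_j}}{\omega_{S_j}}\leq0$. Let $L_j$ be a pair of points of $A_j\cap S_j$, ordered so that $[L_j]>0$. The angle between $\omega_{A_j}$ and $\omega_{S_j}$, measured in $V/L_j$, is at least $\pi/2$.

Now shrink the whole configuration slightly towards the center of the sphere. The chirotope does not change, all the points become timelike, and by continuity
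\begin{equation}\label{eq:large}
\angle(\omega_{A_j},\omega_{S_j})>\pi/3\qquad\text{for all }j .
\end{equation}
We work with this realization from now on.

\smallskip
\emph{Step 2: a long run of almost parallel pairs.} Let $L$ be the concatenation of $L_1,\dots,L_N$. By~\eqref{eq:sub} and~\eqref{eq:vandermonde}, every subsequence of $d+1$ points of $(Z,L)$ has a positive determinant, since no node $g_j$ is involved. Hence $Z$ is alternating in each $V/L_j$. Also, $L$ is alternating in the Euclidean space $V/W$ for every subsequence $W$ of $Z$ with $1\leq|W|\leq d-2$.

There are fewer than $2^M$ such $W$. Apply Lemma~\ref{lem:block} once for each of them, each time within the block of consecutive vectors found before. If $N$ is large enough, we end with $2M+1$ consecutive vectors of $L$. So there is an index $k$ such that $(L_k,\dots,L_{k+M-1})$ is $\delta$-straight in all the spaces $V/W$.

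\smallskip
\emph{Step 3: a cluster that points to a straight gap.} By the choice of $M$, some block $Y=(z_{c-r+1},\dots,z_{c+r})$ is $\delta$-straight in $V/L_k$. Take $j$ with $k<j\leq k+M-1$ and $c_j=c$. We claim that $Y$ is $5\delta$-straight in $V/L_j$.

Write $L_k=(a,a')$ and $L_j=(b,b')$, and let $\alpha,\beta$ be $t$-wedges of $Y$. For $t=r$ there is nothing to prove, so let $1\leq t\leq d-2$. By Step~2, each of the pairs $a\wedge a'\wedge\alpha$, $a'\wedge b\wedge\alpha$ and $a'\wedge b\wedge\alpha$, $b\wedge b'\wedge\alpha$ forms an angle smaller than $\delta$, and the same holds for $\beta$. Recall from~\eqref{eq:angle} that angles do not depend on the quotient in which they are measured. The triangle inequality in $V/a'$ gives
\[
\angle(a'\wedge b\wedge\alpha,\ a'\wedge b\wedge\beta)<\delta+\angle(a\wedge a'\wedge\alpha,\ a\wedge a'\wedge\beta)+\delta<3\delta,
\]
and then the triangle inequality in $V/b$ gives $\angle(b\wedge b'\wedge\alpha,\ b\wedge b'\wedge\beta)<5\delta$. This proves the claim.

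\smallskip
\emph{Step 4: this cluster contains no large angle.} Let $S$ be either $A_j$ or $S_j$. Multiply each of the two vectors of $S\setminus L_j$ by a sign, both in the cluster and in the realization, and call them $u$ and $v$. We can choose the signs and the names so that $[L_j,u]$, $[L_j,v]$ and $[L_j,u,v]$ are positive. Then $\omega_S=b\wedge b'\wedge u\wedge v$.

Insert $u,v$ in the middle of $Y$. The resulting sequence is alternating in $V/L_j$. To see this, let $(W^-,T,W^+)$ be a subsequence of length $r$, where $T$ is a subsequence of $(u,v)$, and $W^-$ and $W^+$ lie in the two halves of $Y$. Then
\[
\det(L_j,W^-,T,W^+)=(-1)^{|T||W^+|}\det(W^-,W^+,L_j,T).
\]
By~\eqref{eq:sub} and~\eqref{eq:vandermonde}, the last determinant has the sign of
\[
[L_j,T]\prod_{z_i\in W^-\cup W^+}(M+j-i)^2\,(g_j-i)^{|T|}.
\]
This sign is $(-1)^{|T||W^+|}$, because $c<g_j<c+1$. So $\det(L_j,W^-,T,W^+)>0$.

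By Step~3 and Lemma~\ref{lem:insert}, the angle in $V/L_j$ between $u\wedge v$ and $z_c\wedge z_{c+1}$ is smaller than $\pi/6$. As this holds for both choices of $S$, we get $\angle(\omega_{A_j},\omega_{S_j})<\pi/3$, which contradicts~\eqref{eq:large}.
\end{proof}

\section{Quantitative bounds}

A cluster that contains one of our examples cannot be realized on a sphere either. We can therefore produce many examples by attaching one more cluster. As in~\cite{Padrol,GP}, the variety comes from the orders used in the liftings.

\begin{theorem}\label{thm:many}
For every even $d\geq4$ there are constants $n_0$ and $c$ such that, for all $n\geq n_0$, there are at least
\[
c^{-n}(n!)^{d/2}=n^{\frac d2n(1-o(1))}
\]
labeled combinatorial types of non-inscribable neighborly $d$-polytopes with $n$ vertices. For $d=4$ one can take $n_0=34$.
\end{theorem}
\begin{proof}
Let $n_0$ be the size of a fixed cluster from Theorem~\ref{thm:four} or~\ref{thm:even}. Add a flag $\Phi(t,t)$ with a new node $t$ to its skeleton, and substitute into it any cluster $D$ with $m=n-n_0$ vectors. This gives a non-inscribable neighborly polytope with $n$ vertices. Its labeled combinatorial type determines its chirotope by Theorem~\ref{thm:rigid}, the global sign being fixed by the first $n_0$ vertices. By~\eqref{eq:sub}, it then determines $\sign[S]$ for all tuples $S$ of at most $d$ vectors of $D$.

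To construct $D$, start with the $0$-cluster $\{(1,1),\dots,(1,m)\}$ and apply Lemma~\ref{lem:lift} with arbitrary orders $<_1,\dots,<_{d/2}$. In every subset $S$ of size $2j$, the last element $v$ for $<_j$ has $\sigma_S(v)=1$. On the other hand, in a subset $D'$ of size at least $2j$, at most $j$ elements can have sign $1$ in all the $2j$-subsets of $D'$ that contain them. Otherwise some $2j$-subset would have $j+1$ positive signs.

So the signs of the brackets leave at most $j$ candidates for the last element of $D'$. Removing last elements one by one, we see that they are compatible with at most $j^m(2j)!$ orders $<_j$. The number of types is thus at least $\prod_{j=1}^{d/2}m!/(j^m(2j)!)$, and $m!\geq n!/n^{n_0}$.
\end{proof}

Iterating the substitutions gives polytopes that are far from inscribable.

\begin{theorem}\label{thm:few}
For every even $d\geq4$ there are constants $\alpha<1$ and $c$ such that, for all $n\geq d+2$, some neighborly $d$-polytope $P$ with $n$ vertices has the following property: no sphere contains more than $cn^\alpha$ vertices of any polytope combinatorially equivalent to $P$.
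\end{theorem}
\begin{proof}
Take $M$ and $N$ from Theorem~\ref{thm:even}, and put $K=M+4N$. Let $C_0$ be a one-element cluster. To obtain $C_{h+1}$, take the skeleton of Construction~\ref{cons:even}, and substitute $C_h$ into each of its first $M$ flags and $X(C_h,C_h,C_h,C_h)$ into each of the others. Then $C_h$ is a cluster with $K^h$ vectors. Let $f(h)$ be the largest number of cospherical points in a realization of $C_h$.

By~\eqref{eq:sub}, a realization of $C_{h+1}$ splits into $K$ parts, each of which is a realization of $C_h$ up to a reflection. If a sphere contained two points of every part, then by Proposition~\ref{prop:triakis} it would contain a realization of a cluster from Construction~\ref{cons:even}. This is impossible by Theorem~\ref{thm:even}. Hence $f(h+1)\leq(K-1)f(h)+1$, and since $f(0)=1$ we get $f(h)\leq2(K-1)^h$.

For $K^{h-1}<n\leq K^h$, let $P$ be the polytope of any $n$-element subset of $C_h$. The same induction applies to subsets of $C_h$, whose parts are subsets of $C_{h-1}$. So at most $2(K-1)^h\leq2Kn^\alpha$ vertices of a polytope equivalent to $P$ are cospherical, where $\alpha=\log(K-1)/\log K$.
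\end{proof}

\section{Final observations}\label{sec:final}

\subsection{Odd dimensions}
A pyramid over an even-dimensional neighborly polytope is neighborly, and cospherical vertices of the base are also cospherical within its hyperplane. Thus Theorems~\ref{thm:many} and~\ref{thm:few} hold in every dimension $d\geq4$, with $\lfloor d/2\rfloor$ in place of $d/2$. The odd-dimensional examples obtained in this way are not simplicial.

\subsection{Delaunay triangulations}
Following~\cite{GP}, call a triangulation in $\RR^{d-1}$ \emph{neighborly} if any $\lfloor d/2\rfloor$ of its vertices span a cell.

\begin{corollary}
For every even $d\geq4$ there is a neighborly regular triangulation in $\RR^{d-1}$ that is not combinatorially equivalent to the Delaunay triangulation of any point set in general position. In $\RR^3$ there is one with $33$ vertices.
\end{corollary}
\begin{proof}
Let $P$ be a polytope from Theorem~\ref{thm:four} or~\ref{thm:even}, and let $v$ be one of its vertices. The faces that do not contain $v$, projected from $v$, form a neighborly regular triangulation $\cT$. The boundary complex of $P$ consists of $\cT$ and a cone over the boundary of $\cT$. If $\cT$ were equivalent to a Delaunay triangulation, then the inverse stereographic images of its points, together with the center of projection, would form an inscribed polytope with this boundary complex~\cite{Brown,GP}.
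\end{proof}

\subsection{Open questions}
By Theorem~\ref{thm:four} and~\cite{Firsching}, the smallest non-inscribable neighborly $4$-polytope has between $12$ and $34$ vertices. For $d\geq6$ our examples are enormous, since they rely on repeated applications of Ramsey's theorem. Are there even-dimensional examples whose number of vertices is polynomial in $d$? We also do not know whether the exponent $\alpha$ in Theorem~\ref{thm:few} can be made arbitrarily small, or whether the proportion of inscribable types among the neighborly $d$-polytopes with $n$ vertices tends to zero as $n$ grows.

\end{document}
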